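# The finiteness principle for smooth convex extensions: failure and the sharp loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in dimension $n\ge2$ the existence of a convex $C^{1,1}$ or $C^m$ extension ($m\ge2$) of a function given on a subset of $\mathbb R^n$ cannot be tested on subsets of bounded cardinality. For strongly convex data with condition number $\kappa$, such a test controls the Lipschitz constant of the gradient up to a factor $C\kappa^{1-2^{1-n}+\varepsilon}$, and the exponent $1-2^{1-n}$ cannot be lowered.

**Keywords:** convex extension, finiteness principle, infimal convolution, Lipschitz selection

## 1 Introduction

Our object is the theorem below, which measures how much the values of a function at boundedly many points at a time reveal about its smooth convex extensions. For $0\le\eta\le M$ let $\mathcal C(\eta,M)$ be the set of differentiable $F:\mathbb R^n\to\mathbb R$ such that $F-\frac\eta2|\cdot|^2$ is convex and $\operatorname{Lip}\nabla F\le M$. For $E\subset\mathbb R^n$, we call $f:E\to\mathbb R$ *$k$-point extendable* to a class of functions if its restriction to each subset of at most $k$ points has an extension in that class.

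**Theorem 1.** *Let $n\ge2$ and $\gamma=1-2^{1-n}$.*

*(i) For every $\varepsilon>0$ there are $k$ and $C$, depending only on $n$ and $\varepsilon$, with the following property. If $E\subset\mathbb R^n$, $0<\eta\le M$, and $f:E\to\mathbb R$ is $k$-point extendable to $\mathcal C(\eta,M)$, then $f$ has an extension in*
$$\mathcal C\big(\eta/2,\;CM(M/\eta)^{\gamma+\varepsilon}\big).$$

*(ii) For every $k$ there is $c=c(n,k)>0$ with the following property. If $0<\eta\le cM$, there is a function on a set of $3(3k+3)^{n-1}+3$ points which is $k$-point extendable to $\mathcal C(\eta,M)$ but has no extension in*
$$\mathcal C\big(0,\;cM(M/\eta)^{\gamma}\big).$$

Letting $\eta\to0$ in (ii) shows that convex $C^{1,1}$ functions obey no finiteness principle.

**Corollary 1.** *Let $n\ge2$. For all $k$ and $C$ there is a function on a finite subset of $\mathbb R^n$ which is $k$-point extendable to $\mathcal C(0,1)$ but has no extension in $\mathcal C(0,C)$.*

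The obstruction is easiest to see in the plane. A smooth $F\in\mathcal C(0,M)$ satisfies $F_{xy}^2\le MF_{yy}$, so along the line $x=0$ its normal derivative changes by at most $\int\sqrt{MF_{yy}}\,dy$. This integral is small if $F_{yy}$ is concentrated on many very short intervals, and a bounded number of values of $F$ cannot detect such concentration.

The problem comes from Whitney extension theory. Without convexity, the least $C^{m-1,1}$ norm of an extension is determined up to a constant by subsets of bounded cardinality. This principle goes back to Brudnyi and Shvartsman [5] and was proved for all $m$ by Fefferman [8]. It also holds for nonnegative functions [9] and for Lipschitz selections [10]. For convex functions the closest work is that of Drake [7], who proved the principle for $n=1$ with $k=5$. For general $n$ she showed that $k$-point extendability to $\mathcal C(\eta,M)$, with $k=k(n)$, gives an extension in $\mathcal C(\eta/C,CM^2/\eta)$. This leaves open whether strong convexity, and the loss of a factor $M/\eta$, are needed when $n\ge2$. Theorem 1 shows that strong convexity cannot be dropped, and lowers the exponent of the loss from $1$ to any number above the critical value $\gamma$. Higher smoothness is treated in Section 3.

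## 2 Proof of Theorem 1

We begin with (ii), whose construction resembles one of Ball and Horner [4]. They extend a convex function from a hyperplane by writing it as a supremum of affine functions and giving each of these its own slope in the new direction. Any choice of the new slopes preserves both convexity and the given values. We use a similar freedom in $n-1$ directions, changing the slopes only where the test set has a gap. The supremum is then rounded off by infimal convolution, which also appears in [4]. For (i) we show that gradients can be carried along chains of points with exactly the loss found in the example, and then select them.

Given $f:E\to\mathbb R$ and $x,y\in E$, define the affine function
$$D_{xy}(p)=f(y)-f(x)-p\cdot(y-x),\qquad p\in\mathbb R^n .$$
The rounding step is the following known criterion [15, 1, 6], whose short proof we recall.

**Proposition 1.** *Let $E$ be finite, $f:E\to\mathbb R$, $g:E\to\mathbb R^n$ and $M>0$. There is $F\in\mathcal C(0,M)$ with $F=f$ and $\nabla F=g$ on $E$ if and only if*
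$$|g(x)-g(y)|^2\le 2M\,D_{xy}(g(x))\quad\text{for all }x,y\in E.\tag{1}$$

*Proof.* Let $\ell_x(w)=f(x)+g(x)\cdot(w-x)$. If $F$ exists then
$$\ell_x(w)\le F(w)\le\ell_y(w)+\tfrac M2|w-y|^2,$$
and taking $w=y+(g(x)-g(y))/M$ gives (1).

Conversely, assume (1) and set
$$P=\max_{x\in E}\Big(\ell_x+\frac{|g(x)|^2}{2M}\Big),\qquad F(w)=\inf_{w'}\Big(P(w')+\frac M2|w-w'|^2\Big).$$
As the Moreau envelope of a convex function, $F$ belongs to $\mathcal C(0,M)$ [11]. Completing the square shows that $F\ge\ell_x$ for every $x\in E$. For $y\in E$, the choice $w'=y-g(y)/M$ gives
$$F(y)\le\max_x\Big(\ell_x(y)+\frac{|g(x)-g(y)|^2}{2M}\Big)\le f(y).$$
Hence $\ell_y$ supports $F$ at $y$. ∎

*Proof of Theorem 1(ii).* Let $N=3(k+1)$, $A=N^{n-1}$, $0<\lambda\le1$ and $\lambda_j=\lambda^{2^{-j}}$, so that $\lambda_1^2=\lambda$ and $\lambda_j^2=\lambda_{j-1}$. Let $Q:\mathbb R\to\mathbb R$ be the convex function with $Q(0)=0$ and slope $i$ on $[i-1,i]$ for each integer $i$. Superscripts $j$ will denote coordinates. Put
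$$z_a=\big(a,\lfloor a/N\rfloor,\dots,\lfloor a/N^{n-1}\rfloor\big),\qquad a=-1,0,\dots,A.$$
The vector $z_a-z_{a-1}$ has entries in $\{0,1\}$. It equals $e_1$ unless $N$ divides $a$, and it equals $\mathbf 1=(1,\dots,1)$ for $a=0$ and $a=A$.

For $0\le a\le A$, let $z$ be the first endpoint, the midpoint or the second endpoint of $[z_{a-1},z_a]$, and denote the point $x=z+a\lambda_1e_1$ by $x_a^-$, $x_a^0$ or $x_a^+$ respectively. These $3(A+1)$ points are distinct and form the set $E$. At such a point define
$$f_0(x)=\sum_{j=1}^n\lambda_jQ(z^j)+\frac\lambda2a^2,\qquad f(x)=f_0(x)+\frac\lambda2|x|^2 .$$

We first show that $f$ is $k$-point extendable to $\mathcal C(\lambda,A^2+1)$. Let $S\subset E$ have at most $k$ points, and let $I$ be the set of indices $a$ occurring in $S$. Set $\xi_1(a)=a$. For $2\le j\le n$, choose in each interval $[iN^{j-1},(i+1)N^{j-1}]\subset[0,A]$ an open subinterval of length $N^{j-1}/(k+1)=3N^{j-2}$ which misses $I$. For $a\in I$ let $\xi_j(a)$ be the number of these subintervals lying to the left of $a$. Then $0\le\xi_j(a)\le A$, and for $z\in[z_{a-1},z_a]$ and $1\le j\le n$,
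$$\xi_j(a)-1\le z^j\le\xi_j(a),\qquad \frac a{N^{j-1}}-1\le z^j\le\frac a{N^{j-1}}.\tag{2}$$
Indeed, if $a=iN^{j-1}$ then $z^j\in[i-1,i]$ and $\xi_j(a)=i$. If $iN^{j-1}<a<(i+1)N^{j-1}$ then $z^j=i$ and $\xi_j(a)\in\{i,i+1\}$.

To $x=z+a\lambda_1e_1\in S$ we assign the slope $g(x)=(\lambda_j\xi_j(a))_{j=1}^n$. If also $x'=z'+a'\lambda_1e_1\in S$, then
$$\Delta:=f_0(x')-f_0(x)-g(x)\cdot(x'-x)=\frac\lambda2(a-a')^2+\sum_{j=1}^n\lambda_j\beta_j,$$
where, by the first part of (2),
$$\beta_j=Q(z'^j)-Q(z^j)-\xi_j(a)(z'^j-z^j)\ge\max\big(0,|z'^j-z^j|-1\big).$$
Suppose that $j\ge2$ and $\xi_j(a)\ne\xi_j(a')$. Then $|a-a'|\ge3N^{j-2}$, so the second part of (2) gives $|z^{j-1}-z'^{j-1}|\ge2$, and hence $\beta_{j-1}\ge1$. Since $\lambda_j^2=\lambda_{j-1}$, it follows that
$$|g(x)-g(x')|^2\le\lambda(a-a')^2+A^2\sum_{j=2}^n\lambda_{j-1}\beta_{j-1}\le2A^2\Delta .$$
By Proposition 1, $f_0|_S$ has an extension in $\mathcal C(0,A^2)$. Thus $f|_S$ has one in $\mathcal C(\lambda,A^2+1)$.

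Now suppose that $F\in\mathcal C(0,M')$ extends $f$, and write $D(x,y)=D_{xy}(\nabla F(x))\ge0$. We claim that any two consecutive points of the list $x_0^-,x_0^0,x_0^+,x_1^-,\dots,x_A^+$, taken in a suitable order, satisfy $D(x,y)\le n\lambda$. Since $f_0$ is affine on each triple,
$$D(x_a^0,x_a^-)+D(x_a^0,x_a^+)=\tfrac\lambda4|z_a-z_{a-1}|^2\le n\lambda .$$
For the pair $x_a^+,x_{a+1}^-$, take $(x,w)=(x_a^+,e_1)$ if $N\nmid a$, and $(x,w)=(x_{a+1}^-,-e_1)$ otherwise. The other point of the pair is $y=x+\lambda_1w$, and $x-w$ is the other end of the triple containing $x$. By convexity,
$$D(x,y)\le f(y)-f(x)-\lambda_1\big(f(x)-f(x-w)\big)=\tfrac\lambda2(1+\lambda_1+\lambda_1^2)\le n\lambda ,$$
which proves the claim.

Convexity also gives
$$\nabla F(x_A^+)\cdot\mathbf 1\ge f(x_A^+)-f(x_A^-)\ge\lambda_n,\qquad \nabla F(x_0^-)\cdot\mathbf 1\le f(x_0^+)-f(x_0^-)\le0 .$$
Applying (1) to the $3A+2$ consecutive pairs, we obtain
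$$\lambda_n\le\sqrt n\,|\nabla F(x_A^+)-\nabla F(x_0^-)|\le\sqrt n\,(3A+2)\sqrt{2nM'\lambda}.\tag{3}$$
Thus $M'\ge\lambda^{-\gamma}/(2n^2(3A+2)^2)$. Assertion (ii) follows on taking $\lambda=(A^2+1)\eta/M$ and multiplying $f$ by $M/(A^2+1)$. ∎

Part (i) rests on three lemmas, the first of which allows an induction on dimension. For distinct $u,v\in\mathbb R^n$ let $H$ be the hyperplane bisecting $[u,v]$ orthogonally, and let $B$ be the closed ball with centre $(u+v)/2$ and radius $20|u-v|$. We say that a convex set $K$ *straddles* $(u,v)$ if both $u$ and $v$ are at distance less than $|u-v|/4$ from $K$. Its *slice* is then $K'=K\cap H\cap B$.

**Lemma 1.** *There is an absolute constant $C_0$ such that, if $K$ straddles $(u,v)$, then $K'\neq\emptyset$ and*

*(a) $\operatorname{dist}(p,K')\le C_0\operatorname{dist}(p,K)$ for all $p\in H\cap B$;*

*(b) $\sup_{K\cap B}\phi\le C_0\sup_{K'}\phi$ for every affine function $\phi$ that is nonnegative on $K$.*

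*Proof.* Let $r=|u-v|$ and choose $u',v'\in K$ within $r/4$ of $u,v$. These points lie in $B$, on opposite sides of $H$, and at distance at least $r/4$ from both $H$ and $\partial B$.

Let $q\in K\cap B$ and $h=\operatorname{dist}(q,H)\le20r$. For a suitable $w\in\{u',v'\}$ the segment $[q,w]$ meets $H$ at a point $\pi(q)=(1-s)q+sw\in K'$ with $s\le h/(h+r/4)$. Hence $|\pi(q)-q|\le160h$ and $1-s\ge1/81$. The latter inequality gives $\phi(q)\le81\phi(\pi(q))$, which proves (b).

For (a), let $q\in K$ and $t=|p-q|$; we may assume that $t>0$. With $s=t/(t+r/4)$, the point
$$q_1=(1-s)q+su'=(1-s)p+s\Big(u'+\frac r{4t}(q-p)\Big)$$
lies in $K\cap B$, and $|q_1-p|\le40rs\le160t$. Therefore $|\pi(q_1)-p|\le161\cdot160\,t$. ∎

A *tower* of dimension $d$ and height $L$ on a finite set $X$ is a family of nonempty bounded convex sets $K_0(x)\supset\dots\supset K_L(x)$, $x\in X$, all contained in one $d$-dimensional affine subspace of $\mathbb R^n$. The next lemma is the source of the exponent $\gamma$.

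**Lemma 2.** *Let $0<\delta\le1$, $b\ge1$ and $\Lambda_d=\delta^{2^{1-d}-1}$. Let $E\subset\mathbb R^n$ be finite, let $f:E\to\mathbb R$, and let $\omega:E\times E\to\mathbb R$ satisfy $\omega(x,y)\ge\delta|x-y|$. Let $(K_l)$ be a tower of dimension $d$ and height $4d$ on $E$. Suppose that, for all $x,y\in E$, we have $D_{xy}\ge0$ on $K_0(x)$ and*
$$\operatorname{dist}(p,K_l(y))\le b\min\big(\omega(x,y),D_{xy}(p)^{1/2}\big)\quad\text{for }p\in K_{l+1}(x),\ 0\le l<4d.\tag{4}$$
*Then for every chain $x_0,\dots,x_m\in E$, of length $s=\sum_i\omega(x_{i-1},x_i)$, and every $p\in K_{4d}(x_0)$,*
$$\operatorname{dist}(p,K_0(x_m))\le C(d,b)\,\Lambda_d\,s .$$

*Proof.* For $d=0$ all the sets are the same point. Let $d\ge1$, assume the result for $d-1$, and put
$$L=4(d-1),\qquad\Lambda=\Lambda_d,\qquad w(x)=\operatorname{diam}K_{L+2}(x).$$
Note that $\Lambda\ge1$ and $\Lambda^2=\Lambda_{d-1}/\delta$. Let $C_1=(2C(d-1,C_0b))^{1/2}$ and $c_1=1/(13b(C_1+1))$. We first prove that
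$$\Lambda s\le c_1w(x_0)\quad\Longrightarrow\quad D_{x_0x_m}\le(C_1\Lambda s)^2\ \text{ on }K_{L+2}(x_0).\tag{5}$$

If $w(x_0)=0$ then $s=0$, so $x_m=x_0$ and (5) is clear. Otherwise let $u\in K_{L+2}(x_0)$, choose $v\in K_{L+2}(x_0)$ with $|u-v|=w(x_0)/3$, and let $E'$ be the set of $x\in E$ for which $K_L(x)$ straddles $(u,v)$. By Lemma 1(a), the slices $K_l'(x)$, $0\le l\le L$, form a tower of dimension $d-1$ on $E'$ satisfying (4) with $C_0b$ in place of $b$. Moreover $x_0\in E'$, and $o=(u+v)/2$ belongs to $K_L'(x_0)$.

Suppose that $x_0,\dots,x_i\in E'$. The inductive hypothesis gives $\operatorname{dist}(o,K_0(x_i))\le\frac12C_1^2\Lambda_{d-1}s$. For each $q\in K_0(x_i)$,
$$D_{x_0x_i}(o)\le D_{x_0x_i}(o)+D_{x_ix_0}(q)=(q-o)\cdot(x_i-x_0)\le|q-o|\,s/\delta .$$
Therefore
$$D_{x_0x_i}(u)+D_{x_0x_i}(v)=2D_{x_0x_i}(o)\le(C_1\Lambda s)^2,\tag{6}$$
and both terms on the left are nonnegative. If $i<m$, we apply (4) first from $x_0$ directly to $x_i$, and then from $x_i$ to $x_{i+1}$. This shows that the distances of $u$ and $v$ from $K_L(x_{i+1})$ are at most $b(C_1+1)\Lambda s<|u-v|/4$. Hence $x_{i+1}\in E'$. The whole chain therefore lies in $E'$, and (6) with $i=m$ proves (5).

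Next we show by induction on $m$ that, with $C_2=c_1^{-1}+b(C_1+1)$,
$$\operatorname{dist}(p,K_{L+1}(x_m))\le C_2\Lambda s\quad\text{for all }p\in K_{L+2}(x_0).\tag{7}$$
If $\Lambda s\le c_1w(x_0)$, in particular if $m=0$, this follows from (5) and (4). Otherwise let $i\ge1$ be the first index for which the length $s_i$ of $x_0,\dots,x_i$ satisfies $\Lambda s_i>c_1w(x_0)$. Choose $p'\in K_{L+4}(x_0)$, so that $|p-p'|\le w(x_0)\le\Lambda s_i/c_1$. By (5) for the chain $x_0,\dots,x_{i-1}$, together with (4),
$$\operatorname{dist}(p',K_{L+3}(x_{i-1}))\le bC_1\Lambda s_i .$$
One more application of (4) yields $\operatorname{dist}(p,K_{L+2}(x_i))\le C_2\Lambda s_i$. Combining this with (7) for the shorter chain $x_i,\dots,x_m$ proves (7), and with it the lemma. ∎

To use (1) we need slopes that vary slowly and also make $D_{xy}$ nearly as large as it can be. The last lemma supplies them.

**Lemma 3.** *Let $(K_l)$ be a tower of dimension $d$ and height $L=3d$ on a finite metric space $(X,\varrho)$, such that*
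$$\operatorname{dist}(p,K_l(y))\le\varrho(x,y)\quad\text{for }x,y\in X,\ p\in K_{l+1}(x),\ 0\le l<L.\tag{8}$$
*Then there are points $g(x)\in K_0(x)$ such that $|g(x)-g(y)|\le C\varrho(x,y)$ and*
$$\sup_{K_L(x)}\phi\le C\phi(g(x))\quad\text{whenever $\phi$ is affine and nonnegative on }K_0(x).\tag{9}$$
*The constant $C$ depends only on $d$.*

*Proof.* Again the case $d=0$ is trivial and we use induction. Identify the affine subspace with $\mathbb R^d$, choose $p_x\in K_L(x)$, and put
$$R(x)=\min_{y\in X}\big(\operatorname{diam}K_{L-2}(y)+2\varrho(x,y)\big).$$
Then $R$ is $2$-Lipschitz, and (8) gives
$$\operatorname{diam}K_{L-1}(x)\le R(x)\le\operatorname{diam}K_{L-2}(x),\qquad|p_x-p_y|\le\varrho(x,y)+R(x).\tag{10}$$

To each $x$ with $R(x)>0$ we attach a label $\sigma=(t,u,v)$. Here $t$ is the integer power of $2$ with $3t\le R(x)<6t$. We choose $p_x'\in K_{L-2}(x)$ with $|p_x'-p_x|=t$, and then points $u,v$ of the lattice $\frac t{10\sqrt d}\mathbb Z^d$ within $t/20$ of $p_x,p_x'$ respectively. Thus $0.9t\le|u-v|\le1.1t$. For each label that occurs, let $X_\sigma$ be the set of points carrying it, and define
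$$w_\sigma(y)=\max\big(0,1-10\varrho(y,X_\sigma)/t\big),\qquad U_\sigma=\{w_\sigma>0\}.$$

Let $y\in U_\sigma$. By (8), $u$ and $v$ are within $0.15t$ of $K_{L-3}(y)$, so this set straddles $(u,v)$. By (10) and the Lipschitz property of $R$,
$$2t\le R(y)\le7t,\qquad|p_y-u|\le7t,\qquad K_L(y)\subset B,\tag{11}$$
where $B$ is the ball associated with $(u,v)$. In particular each $y$ lies in at most $C(d)$ of the sets $U_\sigma$, because (11) leaves at most two values of $t$, and boundedly many lattice points $u,v$ for each of them.

By Lemma 1(a), the slices $K_l'(y)$, $0\le l\le L-3$, form a tower of dimension $d-1$ on $U_\sigma$ which satisfies (8) for the metric $C_0\varrho$. The inductive hypothesis provides a $C$-Lipschitz map $g_\sigma$ on $U_\sigma$ with $g_\sigma(y)\in K_0(y)\cap B$. Hence
$$|g_\sigma(y)-p_y|\le44t\le22R(y).\tag{12}$$
If $\phi$ is affine and nonnegative on $K_0(y)$, then (11), Lemma 1(b) and the inductive hypothesis give
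$$\sup_{K_L(y)}\phi\le\sup_{K_{L-3}(y)\cap B}\phi\le C_0\sup_{K'_{L-3}(y)}\phi\le C\phi(g_\sigma(y)).$$

Where $R>0$ we have $\sum_\sigma w_\sigma\ge1$, and there we set
$$\theta_\sigma=w_\sigma\Big/\sum_{\sigma'}w_{\sigma'},\qquad g=\sum_\sigma\theta_\sigma g_\sigma .$$
Where $R(y)=0$ we have $K_L(y)=\{p_y\}$, and we set $g(y)=p_y$. In both cases $g(y)\in K_0(y)$, (9) holds, and $|g(y)-p_y|\le22R(y)$.

It remains to prove the Lipschitz bound. Suppose that $R(x)\ge R(y)$. If $\varrho(x,y)\ge R(x)/4$, the bound follows from the last inequality and (10). Otherwise $R(y)>R(x)/2$. Every label with $x\in U_\sigma$ or $y\in U_\sigma$ then has $t\ge R(x)/14$, and there are boundedly many of them, so that
$$\sum_\sigma|\theta_\sigma(x)-\theta_\sigma(y)|\le C\varrho(x,y)/R(x).$$
Put $m_\sigma=\min(\theta_\sigma(x),\theta_\sigma(y))$. Omitting terms with zero coefficient, we have
$$\begin{aligned}g(x)-g(y)={}&\sum_\sigma m_\sigma\big(g_\sigma(x)-g_\sigma(y)\big)+\sum_\sigma(\theta_\sigma(x)-m_\sigma)\big(g_\sigma(x)-p_x\big)\\&-\sum_\sigma(\theta_\sigma(y)-m_\sigma)\big(g_\sigma(y)-p_x\big).\end{aligned}$$
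The first sum has norm at most $C\varrho(x,y)$. So do the other two, since by (10) and (12) the vectors appearing in them have norm at most $CR(x)$. ∎

*Proof of Theorem 1(i).* Choose an integer $T\ge1$ with $2^{1-T}\le\varepsilon$, and put
$$J=12n^2,\qquad k=(n+2)^{JT+1},\qquad\delta^2=\eta/(8M).$$
Replace $f$ by $(f-\frac\eta4|\cdot|^2)/(2M)$. The new function is $k$-point extendable to the convex class $\mathcal A=\mathcal C(2\delta^2,\frac12)$, and it suffices to extend it to a function in $\mathcal C(0,M_1)$ with
$$M_1=C(n)\,T^3\,(\delta^{-2})^{\gamma+2^{1-T}}.\tag{13}$$

The argument below works in every dimension $n\ge1$, and $k$ and $\gamma$ increase with $n$. By restricting to the affine hull of $E$, and afterwards composing with the orthogonal projection onto it, we may therefore assume that $E$ contains $n+1$ affinely independent points. The functions in $\mathcal C(0,M_1)$ with prescribed values at these points form a compact set for locally uniform convergence. By the finite intersection property we may thus also assume that $E$ is finite.

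For $x\in E$ and $0\le l\le JT$ define
$$K_l(x)=\bigcap_{S\subset E,\ \#S\le(n+2)^l}\big\{\nabla F(x):F\in\mathcal A,\ F=f\text{ on }S\cup\{x\}\big\}.$$
The sets being intersected are convex, and any $n+1$ of them have a common point because $(n+1)(n+2)^l+1\le(n+2)^{l+1}\le k$. By Helly's theorem $K_l(x)\ne\emptyset$. Also
$$\delta^2|x-y|^2\le D_{xy}(p)\le|x-y|^2\quad\text{for }p\in K_0(x),\ y\in E.\tag{14}$$
Hence the $K_l(x)$ are bounded and form a tower of dimension $n$.

Given $p\in K_{l+1}(x)$ and $y\in E$, apply Helly's theorem in the same way to the sets
$$\big\{\nabla F(y):F\in\mathcal A,\ F=f\text{ on }S\cup\{x,y\},\ \nabla F(x)=p\big\},\qquad\#S\le(n+2)^l .$$
Any common point $q$ belongs to $K_l(y)$, and by (1) it satisfies
$$|p-q|^2\le\min\big(D_{xy}(p),D_{yx}(q)\big).\tag{15}$$

For $0\le i\le T$ put
$$\rho_i(x,y)=\sup_{K_{iJ}(x)}D_{xy}^{1/2},\qquad\omega_i(x,y)=\min\big(\rho_i(x,y),\rho_i(y,x)\big),$$
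and let $\varrho_i(x,y)$ be the least $\omega_i$-length of a chain from $x$ to $y$. By (14), $\omega_i(x,y)\ge\delta|x-y|$, so $\varrho_i$ is a metric. By (15), condition (4) holds with $b=1$ and $\omega=\omega_i$ at all levels $l\ge iJ$.

Let $i<T$. Applying Lemma 2 to successive blocks of $4n$ levels, we see that the tower $(K_{iJ+4nl})_{0\le l\le3n}$ satisfies (8) for the metric $C\Lambda_n\varrho_i$. Here and below $C$ depends only on $n$. Since $\varrho_i\le\rho_i$, Lemma 3 with $\phi=D_{xy}$ yields maps $g_1,\dots,g_T$, with $g_i(x)\in K_0(x)$, such that
$$|g_i(x)-g_i(y)|\le C\Lambda_n\,\rho_{i-1}(x,y),\qquad\rho_i(x,y)^2\le C\,D_{xy}(g_i(x)).\tag{16}$$

The two indices of $\rho$ in (16) differ by one, and we remove this mismatch by averaging. Let $a_i=\delta^{2^{1-i}}$, so that $a_0=\delta^2$ and $a_i^2=a_{i-1}$, and set
$$Z=\sum_{i=1}^Ta_i\in[a_T,T],\qquad g=\frac1Z\sum_{i=1}^Ta_ig_i .$$
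Fix $x,y\in E$ and write $D=D_{xy}(g(x))$. Then
$$a_i\,\rho_i(x,y)^2\le CTD\qquad(0\le i\le T).$$
For $i\ge1$ this follows from (16), because $D_{xy}$ is affine and nonnegative on $K_0(x)$. For $i=0$ it follows from (14). Therefore
$$|g(x)-g(y)|\le\frac{C\Lambda_n}{Z}\sum_{i=1}^Ta_{i-1}^{1/2}\rho_{i-1}(x,y)\le C\Lambda_n\,a_T^{-1}T^{3/2}D^{1/2}.$$
Since $\Lambda_n^2a_T^{-2}=(\delta^{-2})^{\gamma+2^{1-T}}$, this is (1) with the constant (13). Proposition 1 completes the proof. ∎

**Remark 1.** The use of Helly's theorem to construct the sets $K_l$ is standard; see [8, 9, 10]. Apart from (9), Lemma 3 is a form of the Lipschitz selection theorem of Fefferman and Shvartsman [10]. The scheme of its proof, with an induction on dimension, a length scale and a partition of unity, follows theirs. Indexing the partition by labels in the target space makes its overlap bounded on any metric space. Lipschitz selectors based on barycentres were constructed by Shvartsman [13]. Successive square roots like the $\lambda_j$ also occur in Sturm's error bounds for linear matrix inequalities [14].

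**Remark 2.** We do not know whether one can take $\varepsilon=0$ in Theorem 1(i). If $\kappa=M/\eta$ is large, the choice $T=\lceil\log_2\log\kappa\rceil+1$ in (13) shows that testing $(\log\kappa)^{C(n)}$ points at a time gives a loss of at most $C(n)\kappa^\gamma(\log\log\kappa)^3$.

**Remark 3.** The example also limits the Hölder regularity that can survive without strong convexity. Suppose that a convex extension $F$ satisfies $|\nabla F(x)-\nabla F(y)|\le M'|x-y|^\alpha$, where $0<\alpha\le1$. The first part of the proof of Proposition 1, with $|w-y|=h$, gives
$$|\nabla F(x)-\nabla F(y)|\le D(x,y)/h+M'h^\alpha .$$
Taking $h=\lambda^{1/(1+\alpha)}$, we find in place of (3) that
$$\lambda^{2^{-n}}\le C(n,k)(1+M')\lambda^{\alpha/(1+\alpha)}.$$
Thus $M'\to\infty$ as $\lambda\to0$ whenever $\alpha>1/(2^n-1)$. It would be interesting to know whether, for bounded $E$ and smaller $\alpha$, $k$-point extendability to $\mathcal C(0,1)$ with $k$ large implies the existence of a convex $C^{1,\alpha}$ extension.

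## 3 Extensions of higher smoothness

When gradients are prescribed along with values, convex extension of class $C^1$ or $C^{1,\omega}$ is well understood [2, 1, 12]. For higher orders, Azagra and Mudarra [3] treat jets given on compact convex sets. If only values are given, one might hope that bounds on more derivatives of the test functions would restore the finiteness principle. They do not, even if all derivatives are bounded.

**Theorem 2.** *Let $n\ge2$ and $k\ge1$. There are a countable compact set $E\subset\mathbb R^n$, a function $f:E\to\mathbb R$ and constants $M_m$, $m\ge2$, such that*

*(i) $f$ is $k$-point extendable to the class of convex $F\in C^\infty(\mathbb R^n)$ satisfying $\sup|\nabla^mF|\le M_m$ for all $m\ge2$;*

*(ii) $f$ has no convex extension to $\mathbb R^n$ with locally Lipschitz gradient.*

*Proof.* It suffices to treat $n=2$, since the test functions can be taken independent of any further variables. We use coordinates $(x,y)$. We first extend convex functions from the line $x=0$, giving them a prescribed normal derivative.

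Let $\zeta\in C_c^\infty(\mathbb R^2)$ equal $1$ near the closed disc of radius $3$ about the origin. Let $h:\mathbb R\to\mathbb R$ be smooth and convex, with $h=0$ on $(-\infty,4]$ and $h'=1$ on $[5,\infty)$. For small $\nu\in(0,1)$ put
$$\Theta(x,y)=x^2+\nu x^2y^2\zeta(x,y)+h(x^2+y^2).$$
Its derivatives of each order $m\ge2$ are bounded. Since $8|xyab|\le x^2b^2+16y^2a^2$, its Hessian form at a vector $(a,b)$ is at least $a^2+\nu x^2b^2$ on the disc of radius $3$. Outside this disc the form is at least $a^2$, because the Hessian of the last term absorbs that of the second.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(x)=x$ for $|x|\le\frac12$. Let $\Phi,t:\mathbb R\to\mathbb R$ be smooth, with $\Phi''$ and $t'$ supported in $[0,1]$, and consider
$$F(x,y)=\Phi(y)+t(y)\chi(x)+\Theta(x,y).\tag{17}$$
The Hessian form of the first two terms is
$$t\chi''a^2+2t'\chi'ab+(\Phi''+t''\chi)b^2 .$$
We have $|2t'\chi'ab|\le\frac12a^2+Ct'^2b^2$ and $|t''\chi|\le\nu x^2+Ct''^2$, and $t''\chi$ vanishes outside $[-1,1]\times[0,1]$. Hence there is $c_0\in(0,1)$ such that $F$ is convex whenever
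$$|t|\le c_0,\qquad t'^2+t''^2\le c_0\Phi''.\tag{18}$$

For $j\ge1$, divide $I_j=[2^{-j},2^{1-j}]$ into $k+1$ equal *cells*. By a *bump* on a cell we mean a smooth nonnegative function of integral one, compactly supported in the interior of the cell and symmetric about its midpoint. We make the following choices in order.

First, on each cell of $I_j$ choose a bump $\beta$ that is positive on the closed middle half, and a bump $\psi$ supported there. Fix $c_j>0$ such that $c_j^2(\psi^2+\psi'^2)\le c_0\beta$ on all these cells.

Next, fix $d_j\in(0,c_j^2/j)$ smaller than a quarter of the length of a cell. On each cell choose a bump $\beta_0$ supported within $d_j$ of the endpoints.

Finally let $\mu_j>0$ be small, and put $\tau_j=c_j\sqrt{\mu_j}$. Given a selection of one cell in each $I_j$, define $\Phi$ and $t$, vanishing for $y\le0$, by
$$(\Phi'',t')=\begin{cases}(\mu_j\beta,\ \tau_j\psi)&\text{on the selected cell of }I_j,\\(\mu_j\beta_0,\ 0)&\text{on the other cells of }I_j,\\(0,0)&\text{outside }(0,1].\end{cases}$$
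We take $\mu_j$ so small that $\tau_j\le c_02^{-j}$ and that, for every selection, all derivatives of $\Phi''$ and $t'$ of orders $0,\dots,j$ are bounded by $2^{-j}$ on $I_j$. Then $\Phi$ and $t$ are smooth and satisfy (18). Thus the function (17) is convex, and $\sup|\nabla^mF|\le M_m$ for $m\ge2$, with $M_m$ independent of the selection.

Define $\Phi_0$ in the same way as $\Phi$, but with no cell selected. All bumps on a cell have the same mass and barycentre, so $\Phi=\Phi_0$ outside the interiors of the selected cells. The values of $t$ at the endpoints of the $I_j$ do not depend on the selection either.

The set $E$ has two parts. The first consists of the origin and the points $(0,y)$ for which $y$ is an endpoint of a cell, its midpoint, or one of its two points at distance $d_j$ from an endpoint. There we put $f(0,y)=\Phi_0(y)$. The second consists of the points $(\pm\tau_j/8,y)$ with $y$ an endpoint of $I_j$. There we put
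$$f(x,y)=\Phi_0(y)+t(y)x+x^2(1+\nu y^2).$$
The set $E$ is compact, since it is bounded and accumulates only at the origin. Given at most $k$ of its points, select in each $I_j$ a cell whose interior contains none of their $y$-coordinates. Then (17) agrees with $f$ at these points, which proves (i).

For (ii), let $G$ be a convex extension of $f$ with locally Lipschitz gradient, and let $M>0$ be a Lipschitz constant for $\nabla G$ on the disc of radius $2$. Inequality (1) holds for pairs of points of $E\cap(\{0\}\times[0,1])$, since the point $w$ used to prove it lies in that disc.

Let $[y_0,y_1]$ be a cell of $I_j$, with midpoint $z$. The function $\Phi_0$ is affine on $[y_0+d_j,y_1-d_j]$, and the convex function $G(0,\cdot)$ agrees with it at the ends and the middle of this interval. Hence $G_y(0,z)=\Phi_0'(z)$, and
$$G(0,y_i)-G(0,z)-G_y(0,z)(y_i-z)\le\mu_jd_j\le\tau_j^2/j,\qquad i=0,1 .$$
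By (1), the increment of $G_x(0,\cdot)$ across $I_j$ is therefore at most $2(k+1)\tau_j\sqrt{2M/j}$.

On the other hand, convexity in $x$ and the values at $x=0,\pm\tau_j/8$ give $|G_x(0,y)-t(y)|\le\tau_j/4$ at both endpoints of $I_j$. Since $t$ increases by $\tau_j$ across $I_j$, the same increment is at least $\tau_j/2$. For large $j$ this is a contradiction. ∎
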